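\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\capa}{\operatorname{cap}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rhp}{Riemann-Hilbert Problem}
\newtheorem{rem}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}

\begin{document}
\title{Large-Charge Asymptotics of the Axially Symmetric Monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every positive integer $n$, the Bogomolny equation on $\mathbb{R}^3$ has an axially symmetric $SU(2)$ monopole of charge $n$, which is produced from an elementary seed by $n$ B\"acklund transformations. Bolognesi conjectured that for large $n$ this monopole becomes a ``magnetic disc'': the length of its Higgs field approaches the potential of a conducting disc of radius $\pi n/2$. We replace the B\"acklund iteration by a Riemann-Hilbert problem in which $n$ is an explicit parameter, and we prove the conjecture uniformly on $\mathbb{R}^3$ with the optimal error $O(n^{-1/3})$. Across the interior of the disc, the squared length of the Higgs field agrees with the square of an explicit harmonic function up to exponentially small terms. The rim is resolved by a tube of width $n^{1/3}$, in which the Higgs length and the energy density converge to explicit expressions in a Painlev\'e-III transcendent.
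\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the behavior of non-abelian magnetic monopoles when the charge $n$ is large. Monopoles are solutions of an integrable system, and exact solutions of every charge have been known since 1981. However, the formul\ae\ describing them grow with $n$, and they say little directly about a monopole of charge one thousand. Physical arguments predict that such an object is nearly abelian and is governed by classical potential theory. We establish this prediction for the best known family of exact solutions, and we determine the structure that replaces it where it breaks down.

\subsection{The Bogomolny equation, its axially symmetric solutions and magnetic bags}
An $SU(2)$ \emph{monopole} of charge $n$ consists of a smooth connection $A$ and a smooth $\mathfrak{su}(2)$-valued \emph{Higgs field} $\Phi$ on $\mathbb{R}^3$ such that
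\begin{equation}
F_A=*\dd_A\Phi,\qquad |\Phi(x)|=1-\frac{n}{|x|}+O(|x|^{-2}),\quad x\to\infty,
\label{eq:Bogomolny}
\end{equation}
where $|\Phi|^2=-2\tr\Phi^2$. For example, if $n=1$ then $|\Phi|=\coth|x|-|x|^{-1}$ up to translation. The equation implies
\begin{equation}
\Delta|\Phi|^2=2|\dd_A\Phi|^2=2|F_A|^2,\qquad \Delta|\Phi|\ge 0;
\label{eq:subharmonic}
\end{equation}
see \cite{JaffeT80}. In particular the \emph{energy density} $|\dd_A\Phi|^2$ is determined by $|\Phi|$.

Let $(\rho,\varphi,z)$ be cylindrical coordinates. Given $n\ge1$, set
\begin{equation}
L:=\frac{\pi n}{2},\qquad a_j:=L+\pi(j+\tfrac12),\qquad G(\gamma):=\prod_{j=0}^\infty\Big(1+\frac{\gamma^2}{a_j^2}\Big).
\label{eq:G}
\end{equation}
Thus $G$ is a constant multiple of $(\ee^\gamma+(-1)^n\ee^{-\gamma})/\prod_{k=1}^n(\gamma-\ii\pi(k-\tfrac{n+1}2))$. For $\lambda\in\mathbb{C}\setminus\{0\}$ put
\begin{equation}
\beta:=\frac\rho2(\lambda+\lambda^{-1}),\qquad\gamma:=z+\frac\rho2(\lambda-\lambda^{-1}),\qquad f(\lambda):=\ee^{\beta}G(\gamma)=\sum_{k\in\mathbb{Z}}f_k\lambda^k,
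\label{eq:f}
\end{equation}
and let $D_k:=\det[f_{i-j}]_{i,j=1}^k$. The axially symmetric monopoles were found by Ward \cite{Ward81} for $n=2$, and by Prasad and Rossi \cite{Prasad81,PrasadR81} and Forg\'acs, Horv\'ath, and Palla \cite{ForgacsHP81} in general. Their regularity was proved by Hitchin \cite{Hitchin83}. We need the following description.

\begin{prop}[Prasad \cite{Prasad81}, Prasad and Rossi \cite{PrasadR81}, Hitchin \cite{Hitchin83}]
For each $n\ge1$ there is an axially symmetric monopole $(A_n,\Phi_n)$ of charge $n$ such that
\begin{equation}
|\Phi_n|^2=1-\Delta\log D_n\quad\text{wherever $D_n\neq0$.}
\label{eq:Prasad}
\end{equation}
\label{prop:Prasad}
\end{prop}

Bolognesi \cite{Bolognesi06} proposed that monopoles of large charge become \emph{magnetic bags}, meaning that $|\Phi|$ vanishes on a compact set and is harmonic outside of it. The bag he assigned to $(A_n,\Phi_n)$ is the flat disc $\mathcal{D}:=\{z=0,\ \rho\le L\}$. The function that is harmonic outside $\mathcal{D}$, vanishes on $\mathcal{D}$, and tends to $1$ at infinity is
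\begin{equation}
U=U_n:=\frac2\pi\arccos\frac{2L}{R_++R},\qquad R_+:=\sqrt{(\rho+L)^2+z^2},\qquad R:=\sqrt{(\rho-L)^2+z^2}.
\label{eq:U}
\end{equation}
Here $R$ is the distance to the rim of $\mathcal{D}$. Note that $U_n(nx)$ does not depend on $n$.

\begin{conjecture}[The magnetic disc \cite{Bolognesi06}]
As $n\to\infty$, $|\Phi_n(nx)|-U_n(nx)\to0$ for all $x\in\mathbb{R}^3$.
\label{conj:disc}
\end{conjecture}

There are several kinds of evidence for this statement. On the symmetry axis $|\Phi_n|=|G'(z)/G(z)|$ \cite{PrasadR81}, and this has the predicted limit. For fixed $n$, the expansion of $|\Phi_n|$ at spatial infinity can be read off from the spectral curve, by work of Hurtubise \cite{Hurtubise85} and of Harland and N\'ogr\'adi \cite{HarlandN16}. Harland \cite{Harland12} related bags to the large-$n$ limit of Nahm's equations, and Bolognesi, Harland, and Sutcliffe \cite{BolognesiHS15} found a magnetic disc among the explicit monopoles on hyperbolic space. For Euclidean bags, the closest rigorous work that we know is that of Taubes \cite{Taubes14}, who constructed monopoles resembling spherical bags; see also Lee and Weinberg \cite{LeeW09}. We know of no proof of Conjecture~\ref{conj:disc}, and of no description of the monopole near the rim, where the energy density $|\nabla U|^2$ of the bag is infinite.

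\subsection{Riemann-Hilbert problem formulation and main results}
The obstacle is that $D_n$ is a determinant of growing size, whose entries also depend on $n$. Bothner, Miller, and Sheng \cite{BothnerMS18} met the same difficulty for the rational solutions of the Painlev\'e-III equation. They solved the Lax pair of the seed, carried its monodromy data along the B\"acklund chain by Schlesinger transformations, and renormalized the result. This gave a Riemann-Hilbert problem of fixed size whose jumps are triangular and contain $(\lambda^{n}\ee^{\ii x(\lambda-\lambda^{-1})})^{\pm1}$, from which large-$n$ asymptotics can be extracted \cite{BothnerM20}. We follow their plan. For monopoles its first two steps are classical twistor theory, and our work consists of the renormalization and the asymptotic analysis.

If $\rho<L$, then $f$ has an analytic logarithm $\sum_kc_k\lambda^k$ near the unit circle. Set
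\begin{equation}
f_+:=\exp\sum_{k\ge0}c_k\lambda^k,\qquad f_-:=\exp\sum_{k<0}c_k\lambda^k,\qquad\omega(\lambda):=\lambda^n\frac{f_+(\lambda)}{f_-(\lambda)}.
\label{eq:omega}
\end{equation}
So $\omega$ is the product of $\lambda^n\ee^{\rho(\lambda-\lambda^{-1})/2}$ and a factor coming from $G$. Let $\Sigma^0$ and $\Sigma^\infty$ be positively oriented Jordan curves around the origin, inside and outside the unit circle respectively, such that $\omega$ is analytic and nonzero on and between them.

\begin{rhp}
Given $n\ge1$, $z\in\mathbb{R}$, and $0\le\rho<L$, find a $2\times2$ matrix function $\mathbf{Y}(\lambda)$ with these properties:
\begin{itemize}
\item[(1)] \textbf{Analyticity:} $\mathbf{Y}$ is analytic off $\Sigma^0\cup\Sigma^\infty$ and has continuous boundary values $\mathbf{Y}_+$ from inside and $\mathbf{Y}_-$ from outside each curve.
\item[(2)] \textbf{Jump conditions:}
\[
\mathbf{Y}_+=\mathbf{Y}_-\begin{bmatrix}1&-\omega\\0&1\end{bmatrix}\quad\text{on $\Sigma^0$},\qquad
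\mathbf{Y}_+=\mathbf{Y}_-\begin{bmatrix}1&0\\\omega^{-1}&1\end{bmatrix}\quad\text{on $\Sigma^\infty$}.
\]
\item[(3)] \textbf{Asymptotics:} $\mathbf{Y}(\lambda)\to\mathbb{I}$ as $\lambda\to\infty$.
\end{itemize}
\label{rhp:main}
\end{rhp}

By the Plemelj formula, this problem reduces to a linear equation for the first column of $\mathbf{Y}$ on $\Sigma^0$. Its operator is $I-\mathsf{K}$, where
\[
(\mathsf{K}y)(\lambda):=\oint_{\Sigma^\infty}\oint_{\Sigma^0}\frac{\omega(\lambda')}{\omega(\mu)}\frac{y(\lambda')}{(\mu-\lambda)(\mu-\lambda')}\frac{\dd\lambda'}{2\pi\ii}\frac{\dd\mu}{2\pi\ii}.
\]
We call $\tau:=\det(I-\mathsf{K})$ the determinant of Riemann-Hilbert Problem~\ref{rhp:main}. We also need the function
\begin{equation}
m(\rho,z):=\frac1{2\pi}\int_0^{2\pi}\frac{G'}{G}(z+\ii\rho\sin\theta)\,\dd\theta,
\label{eq:m}
\end{equation}
which is real, odd in $z$, and harmonic in the cylinder $\rho<L$.

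\begin{theorem}
If $\rho<L$ and $\tau\ne0$, then $|\Phi_n|^2=m^2-\Delta\log\tau$.
\label{thm:RH}
\end{theorem}

This representation leads to a proof of Conjecture~\ref{conj:disc} in a uniform and quantitative form.

\begin{theorem}
There is an absolute constant $C$ such that for all $n\ge1$,
\[
\sup_{\mathbb{R}^3}\big||\Phi_n|-U_n\big|\le Cn^{-1/3}.
\]
\label{thm:disc}
\end{theorem}

To describe the finer structure, set
\begin{equation}
\ell:=\pi\Big(\frac n{16}\Big)^{1/3},\qquad d:=L-\rho,\qquad N:=\Big(\frac d\ell\Big)^{3/2},
\label{eq:ell}
\end{equation}
so that $\ell^3=\pi^2L/8$. For $c>0$, let $\Omega(c)$ be the set of points at which $d\ge\ell/c$ and at least one of the inequalities $|z|\le cd$, $\rho\le cL$ holds.

\begin{theorem}
There are absolute constants $c,C>0$ such that
\[
\big||\Phi_n|^2-m^2\big|\le C\ell^{-2}\ee^{-cN}\quad\text{on $\Omega(c)$.}
\]
In particular, $|\Phi_n|\le C\ell^{-1}\ee^{-cN/2}$ on $\mathcal{D}\cap\Omega(c)$.
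\label{thm:interior}
\end{theorem}

Thus the crease of $U$ along $\mathcal{D}$ is only the absolute value of a smooth function changing sign. Something new happens at the rim. Let $\psi(t)$, $t>0$, be the solution of McCoy, Tracy, and Wu \cite{McCoyTW77} of the problem
\begin{equation}
\psi''+\frac{\psi'}t=\frac12\sinh2\psi,\qquad\psi(t)\sim\frac1\pi K_0(t),\quad t\to+\infty,
\label{eq:PIII}
\end{equation}
where $K_0$ is the modified Bessel function. A formula for $\psi$ is recalled in Lemma~\ref{l:MTW}. The function $\ee^{-\psi(4x)}$ solves the Painlev\'e-III equation of \cite{BothnerMS18} with both of its parameters equal to zero.

\begin{theorem}
Define $w\in\mathbb{C}$ by $\rho+\ii z=L+\ell w$. Then
\begin{equation}
\lim_{n\to\infty}\ell^2|\Phi_n|^2=\frac12\Big(\re w+|w|\cosh2\psi\big(\tfrac23|w|^{3/2}\big)\Big),
\label{eq:rim}
\end{equation}
locally uniformly in $w\in\mathbb{C}$ together with all derivatives. The right-hand side is understood by continuity at $w=0$.
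\label{thm:rim}
\end{theorem}

By \eqref{eq:subharmonic}, the rescaled energy density $\ell^4|\dd_{A_n}\Phi_n|^2$ therefore tends to $\frac14\Delta_w(|w|\cosh2\psi)$, a function of $|w|$ alone. So the rim is a tube of round cross-section and width $n^{1/3}$, with energy density of order $n^{-4/3}$. The connection formula of \cite{McCoyTW77} gives $\ee^{\psi(t)}\sim2t^{-1/3}\Gamma(\frac23)/\Gamma(\frac13)$ as $t\downarrow0$. Hence
\begin{equation}
\lim_{n\to\infty}\ell\,|\Phi_n|\Big|_{\rho=L,\,z=0}=\Big(\frac32\Big)^{1/3}\frac{\Gamma(\frac23)}{\Gamma(\frac13)}=0.5786\ldots.
\label{eq:constant}
\end{equation}
Since $U$ vanishes on the rim, the exponent in Theorem~\ref{thm:disc} cannot be improved.

\begin{rem}
Our results concern the gauge-invariant function $|\Phi_n|$ for the axially symmetric family. We do not address Bolognesi's wider proposal that bags of arbitrary shape occur.
\end{rem}

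Section~\ref{sec:formal} explains the scale $\ell$ informally. Theorem~\ref{thm:RH} is proved in Section~\ref{sec:Lax}, and the jump matrices are estimated in Section~\ref{sec:estimates}. Theorems~\ref{thm:disc} and \ref{thm:interior} are proved in Section~\ref{sec:disc}, and Theorem~\ref{thm:rim} in Section~\ref{sec:rim}. The letters $C$ and $c$ denote positive absolute constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. In the proofs we may and do assume that $n$ is large.

\section{Formal Scaling Theory and a Numerical Observation}
\label{sec:formal}
For bounded $w$, expanding \eqref{eq:U} gives
\begin{equation}
\ell^2U^2\to\tfrac12(\re w+|w|)=(\re\sqrt w)^2,\qquad n\to\infty.
\label{eq:U-rim}
\end{equation}
The rest of this section is heuristic and is not used later. An abelian approximation should be valid when $|\Phi|$ varies little over the length $|\Phi|^{-1}$. Since $U$ is of size $\sqrt{R/L}$ near the rim, this fails for $R\lesssim L^{1/3}\asymp\ell$. On that scale the rim looks straight, and the Bogomolny equation reduces to Hitchin's equation in the $w$-plane. By \eqref{eq:U-rim}, the eigenvalues of the complex Higgs field should be proportional to $\pm\sqrt w$. A natural candidate is then the ``fiducial solution'' used by Mazzeo, Swoboda, Weiss, and Witt \cite{MazzeoSWW16}. For that solution the squared length of the real part of the Higgs field is
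\[
\tfrac14\big||w|^{1/2}\ee^{\psi}+\overline w|w|^{-1/2}\ee^{-\psi}\big|^2,
\]
which is the right-hand side of \eqref{eq:rim}.

The limit appears to be approached quickly. Already for $n=1$, the quantity on the left of \eqref{eq:constant} is $16^{-1/3}\pi(\coth\frac\pi2-\frac2\pi)=0.5656\ldots$.

\section{The Lax Pair and Schlesinger-B\"acklund Transformations}
\label{sec:Lax}
\subsection{The seed and its transforms}
We first recall, without proofs, where $f$ comes from \cite{CorriganFYG78,Ward81,Prasad81}. Put $v=\rho\ee^{\ii\varphi}$. The Bogomolny equation is the compatibility condition of a Lax pair $V_j\mathbf{\Psi}=\mathbf{B}_j\mathbf{\Psi}$, $j=1,2$, where
\[
V_1=\partial_z+2\lambda\partial_v,\qquad V_2=\lambda\partial_z-2\partial_{\overline v},
\]
and the $\mathbf{B}_j$ are linear in $\lambda$. The monodromy data are a jump matrix on $|\lambda|=1$ that is annihilated by $V_1$ and $V_2$. It therefore depends only on $\lambda$ and $\gamma=z+\frac12(\overline v\lambda-v\lambda^{-1})$. By axial symmetry we take $\varphi=0$, which gives \eqref{eq:f}.

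For the seed the jump matrix is triangular, with diagonal $\ee^{\pm\gamma}$ and off-diagonal entry $G(\gamma)$, so $\mathbf{\Psi}$ is given by a Cauchy integral. Each B\"acklund transformation acts on $\mathbf{\Psi}$ as a Schlesinger transformation, which preserves $G$ and multiplies the diagonal entries by $\lambda^{\pm1}$. After $k$ steps the jump matrix is the middle factor in
\begin{equation}
\mathbf{J}_k:=\begin{bmatrix}\lambda^k&f\\0&\lambda^{-k}\end{bmatrix}
=\ee^{(\beta-\gamma)\sigma_3/2}\begin{bmatrix}\lambda^k\ee^\gamma&G(\gamma)\\0&\lambda^{-k}\ee^{-\gamma}\end{bmatrix}\ee^{-(\beta+\gamma)\sigma_3/2},
\label{eq:J}
\end{equation}
where $\sigma_3=\mathrm{diag}[1,-1]$. The outer factors are analytic outside and inside the unit circle, respectively. So one has to solve $\mathbf{X}_+=\mathbf{X}_-\mathbf{J}_k$ on $|\lambda|=1$ with $\mathbf{X}(\infty)=\mathbb{I}$, which is possible exactly when $D_k\neq0$. The monopole is reached at $k=n$. In contrast with \cite{BothnerMS18}, the seed itself depends on $n$ through $G$.

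\subsection{Renormalization}
With
\[
\mathbf{T}(x):=\begin{bmatrix}1&0\\x&1\end{bmatrix},\qquad\mathbf{S}:=\begin{bmatrix}0&1\\-1&0\end{bmatrix},
\]
we have $\mathbf{J}_n=f_-^{\sigma_3}\mathbf{T}(\omega^{-1})\,\mathbf{S}\,\mathbf{T}(\omega)f_+^{-\sigma_3}$. The curves $\Sigma^\infty$, $|\lambda|=1$, and $\Sigma^0$ cut the plane into four regions. Going inward, define $\mathbf{Y}$ in these regions to be
\[
\mathbf{X}f_-^{\sigma_3},\qquad\mathbf{X}f_-^{\sigma_3}\mathbf{T}(\omega^{-1}),\qquad\mathbf{X}f_+^{\sigma_3}\mathbf{T}(-\omega)\mathbf{S}^{-1},\qquad\mathbf{X}f_+^{\sigma_3}\mathbf{S}^{-1}.
\]
This is the lens opening of Deift and Zhou \cite{DeiftZ93}, and it yields Riemann-Hilbert Problem~\ref{rhp:main}. The effect of the same step on determinants is expressed by the identity of Geronimo and Case \cite{GeronimoC79} and Borodin and Okounkov \cite{BorodinO00}. For a symbol whose logarithm is analytic near the unit circle, it states that
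\begin{equation}
D_n=\ee^{\mathcal{S}}\det(I-\mathsf{H}_1\mathsf{H}_2),\qquad\mathcal{S}:=nc_0+\sum_{k\ge1}kc_kc_{-k}.
\label{eq:BO}
\end{equation}
Here $\mathsf{H}_1=[(\omega^{-1})_{i+j+1}]_{i,j\ge0}$ and $\mathsf{H}_2=[\omega_{-i-j-1}]_{i,j\ge0}$, and the subscripts on $\omega^{\pm1}$ denote Laurent coefficients.

\begin{proof}[Proof of Theorem~\ref{thm:RH}]
Write the entries of $\mathsf{H}_1$ and $\mathsf{H}_2$ as integrals over $\Sigma^\infty$ and $\Sigma^0$, and sum the geometric series. With $\lambda_{p+1}=\lambda_1$, this gives
\begin{equation}
\tr(\mathsf{H}_1\mathsf{H}_2)^p=\oint_{(\Sigma^0)^p}\oint_{(\Sigma^\infty)^p}\prod_{i=1}^p\frac{\omega(\lambda_i)}{\omega(\mu_i)}\frac{\dd\mu_i\,\dd\lambda_i}{(2\pi\ii)^2(\mu_i-\lambda_i)(\mu_i-\lambda_{i+1})}=\tr\mathsf{K}^p.
\label{eq:traces}
\end{equation}
Both operators are of trace class, so $D_n=\ee^{\mathcal{S}}\tau$. By \eqref{eq:Prasad} it remains to show that $\Delta\mathcal{S}=1-m^2$.

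Let $g_k$ and $m_k$ be the Laurent coefficients in $\lambda$ of $\log G(\gamma)$ and $(G'/G)(\gamma)$, so that $m_0=m$. Since $\gamma$ is invariant under $\lambda\mapsto-\lambda^{-1}$, we have $g_{-k}=(-1)^kg_k$. Hence
\[
\mathcal{S}=ng_0+\frac{\rho^2}4+\sum_{k\ge1}(-1)^kkg_k^2.
\]
Differentiating $\log G(\gamma)$ in $z$, $\rho$, and $\lambda$ gives
\[
\partial_zg_k=m_k,\qquad\partial_\rho g_k=\tfrac12(m_{k-1}-m_{k+1}),\qquad k\rho^{-1}g_k=\tfrac12(m_{k-1}+m_{k+1}).
\]
Any analytic function of $z+\ii\rho\sin(\theta-\varphi)$ is harmonic, so $\Delta g_k=k^2\rho^{-2}g_k$. Therefore $\Delta g_0=0$ and
\[
\Delta(g_k^2)=m_{k-1}^2+2m_k^2+m_{k+1}^2.
\]
In the sum over $k$, the coefficient of $m_j^2$ is $(-1)^j(2j-(j+1)-(j-1))=0$ for $j\ge1$, and it is $-1$ for $j=0$. Since $\Delta(\rho^2/4)=1$, the proof is complete.
\end{proof}

\section{Estimates for the Jump Matrices}
\label{sec:estimates}
Define
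\begin{equation}
\mathcal{I}:=\frac1{4\pi^2}\int_{\Sigma^0}\int_{\Sigma^\infty}\Big|\frac{\omega(\lambda)}{\omega(\mu)}\Big|\frac{|\dd\mu|\,|\dd\lambda|}{|\mu-\lambda|^2}.
\label{eq:I}
\end{equation}
This is the squared Hilbert-Schmidt norm of the kernel $|\omega(\lambda)/\omega(\mu)|^{1/2}/(2\pi|\mu-\lambda|)$. So \eqref{eq:traces} gives $|\tr\mathsf{K}^p|\le\mathcal{I}^p$. If $\mathcal{I}\le\frac12$, it follows that $\tau\ne0$ and
\begin{equation}
\log\tau=-\sum_{p\ge1}\frac1p\tr\mathsf{K}^p,\qquad|\log\tau|\le2\mathcal{I}.
\label{eq:logtau}
\end{equation}
The goal of this section is the following.

\begin{prop}
There is $c_0\in(0,\frac1{10})$ such that at every point of $\Omega(c_0)$ the contours can be chosen so that $\mathcal{I}\le C\ee^{-cN}\le\frac12$.
\label{prop:small}
\end{prop}

We use the midpoint rule in the form
\begin{equation}
\Big|\sum_{j\ge0}g(a_j)-\frac1\pi\int_L^\infty g(a)\,\dd a\Big|\le C\int_L^\infty|g''(a)|\,\dd a.
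\label{eq:midpoint}
\end{equation}

\subsection{The neighborhood of the axis}
\begin{lem}
If $|\im\gamma|<L$, then
\begin{equation}
\frac{G'(\gamma)}{G(\gamma)}=\frac2\pi\arctan\frac\gamma L+O\big((L-|\im\gamma|)^{-2}\big).
\label{eq:arctan}
\end{equation}
Consequently $\big||m|-U\big|\le Cd^{-2}$ for $\rho<L$.
\label{l:m}
\end{lem}
\begin{proof}
Apply \eqref{eq:midpoint} to $g(a)=(\gamma-\ii a)^{-1}+(\gamma+\ii a)^{-1}$ to get \eqref{eq:arctan}. Inserting the main term into \eqref{eq:m} produces an axially symmetric harmonic function on $\rho<L$ that is odd in $z$. It agrees with $U$ on the positive $z$-axis, and hence for all $z>0$.
\end{proof}

\begin{lem}
There is $c_1>0$ such that $\mathcal{I}\le C\ee^{-n}$ whenever $\rho\le c_1L$, if $\Sigma^0$ and $\Sigma^\infty$ are the circles of radii $\frac12$ and $2$.
\label{l:axis}
\end{lem}
\begin{proof}
Let $c_1\le\frac14$. For $\frac13\le|\lambda|\le3$ we have $|\gamma-z|\le2\rho\le L/2$. By \eqref{eq:arctan}, $|\log f-\log G(z)|\le C\rho$ on this annulus. Cauchy's estimate then bounds the Laurent coefficient of $\log f$ of index $k\ne0$ by $C\rho\,3^{-|k|}$. Hence $|\omega(\lambda)/\omega(\mu)|\le4^{-n}\ee^{C\rho}$ on the two circles, and it suffices to take $c_1$ small.
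\end{proof}

\subsection{The neighborhood of the disc}
Now let $c_1L\le\rho<L$, and put $s:=\sqrt{L^2-\rho^2}$. Then
\[
s^2\asymp Ld,\qquad N\asymp s^3/L^2.
\]
Write $\lambda=\ee^{\ii\theta}$, so that $\beta=\rho\cos\theta$ and $\gamma=z+\ii y$ with $y:=\rho\sin\theta$. For real $\theta_0$ put
\[
X=X(\theta_0):=|\cos\theta_0|+\frac sL.
\]
Given a small $\varepsilon>0$, the \emph{lens} is the set of points $\theta=\theta_0+\ii\theta_1$ with $|\theta_1|\le\varepsilon X(\theta_0)$. We take $\Sigma^0$ and $\Sigma^\infty$ to be the images of its edges $\theta_1=\varepsilon X$ and $\theta_1=-\varepsilon X$, respectively. Finally, set
\[
\mathcal{F}(\theta):=-\ii\partial_\theta\log\omega,\qquad h(b):=b+\frac2\pi(1+b\arctan b),\qquad q_\pm(p):=\frac{\sqrt{p^2-\rho^2}}{p\mp y}.
\]

\begin{lem}
Let $\varepsilon$ be sufficiently small and $|z|\le\varepsilon d$. Then $\omega$ is analytic and nonzero in the lens, and there
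\begin{equation}
\mathcal{F}(\theta)=s\,h(\beta/s)+\frac\ii\pi\int_0^z\big(q_+(L+\ii z')-q_-(L-\ii z')\big)\,\dd z'+O\Big(\frac1{sX^2}\Big).
\label{eq:phase}
\end{equation}
The last two terms together are $O(\delta N/X^2)$, where $\delta:=|z|/d+d^{-2}$.
\label{l:phase}
\end{lem}
\begin{proof}
Let $a\ge L$. We have
\[
a-\rho+\rho(1\mp\sin\theta_0)\ge a-L+d+\tfrac12\rho\cos^2\theta_0\ge c(a-L+LX^2).
\]
In the lens $|\sin\theta-\sin\theta_0|\le C\varepsilon X^2$, and also $|z|\le C\varepsilon LX^2$. So for small $\varepsilon$,
\begin{equation}
|a\pm\ii z\mp y|\ge c(a-L+LX^2)\ge c(a-\rho).
\label{eq:denominator}
\end{equation}
Now $a^2+\gamma^2=(a+\ii z-y)(a-\ii z+y)$. For $p=a\pm\ii z$, the factor $p\mp y$ is a constant multiple of $(1\pm\ii\kappa\lambda)(1\mp\ii\kappa\lambda^{-1})$, where $\kappa=\rho/(p+\sqrt{p^2-\rho^2})$ satisfies $|\kappa|<1$. The first of these two factors belongs to $f_+$ and the second to $f_-$. By \eqref{eq:denominator} neither vanishes in the lens. Since
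\[
-\ii\partial_\theta\log\frac{1\pm\ii\kappa\lambda}{1\mp\ii\kappa\lambda^{-1}}=1-q_\pm(p),
\]
we obtain the exact formula
\begin{equation}
\mathcal{F}=n+\beta+\sum_{j\ge0}\big(2-q_+(a_j+\ii z)-q_-(a_j-\ii z)\big).
\label{eq:F-exact}
\end{equation}

By \eqref{eq:denominator},
\begin{equation}
|q_\pm(a\pm\ii z)|\le\frac{C\sqrt{a(a-\rho)}}{a-L+LX^2},\qquad|q_\pm''(a\pm\ii z)|\le\frac{C|q_\pm(a\pm\ii z)|}{(a-\rho)^2}.
\label{eq:q-bounds}
\end{equation}
Using $\sqrt a\le\sqrt L+\sqrt{a-L}$ and $X\le2$, we get $\sqrt a/(a-L+LX^2)\le CL^{-1/2}X^{-2}$. So by \eqref{eq:midpoint}, replacing the sum in \eqref{eq:F-exact} by $\pi^{-1}\int_L^\infty\dd a$ costs at most
\[
\frac{C}{\sqrt L\,X^2}\int_L^\infty\frac{\dd a}{(a-\rho)^{3/2}}\le\frac C{sX^2}.
\]
For $z=0$ the substitution $a\mapsto\sqrt{a^2-\rho^2}$ evaluates the resulting integral:
\[
\frac2\pi\int_L^\infty\Big(1-\frac{a\sqrt{a^2-\rho^2}}{a^2-\rho^2+\beta^2}\Big)\dd a=\frac2\pi\Big(s-L+\beta\arctan\frac\beta s\Big).
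\]
Adding $n+\beta=2L/\pi+\beta$ gives $s\,h(\beta/s)$. The $z$-derivative of the integral is $\ii\pi^{-1}(q_+(L+\ii z)-q_-(L-\ii z))$. This proves \eqref{eq:phase}.

Finally, \eqref{eq:q-bounds} bounds that derivative by $Cs/(LX^2)\asymp N/(dX^2)$, while $s^{-1}\asymp Nd^{-2}$. This proves the last assertion.
\end{proof}

\begin{lem}
For sufficiently small $\varepsilon$ there is $\delta_0>0$ such that the following holds when $\delta\le\delta_0$. Both $|\omega/\omega(-1)|$ on $\Sigma^0$ and $|\omega(-1)/\omega|$ on $\Sigma^\infty$ are bounded by
\begin{equation}
\begin{cases}\ee^{-cN/X},&\cos\theta_0\le0,\\ \ee^{-cLX^2},&\cos\theta_0\ge0.\end{cases}
\label{eq:decay}
\end{equation}
\label{l:decay}
\end{lem}
\begin{proof}
We have $h''(b)=\frac4\pi(1+b^2)^{-2}$. Moreover, as $b\to\infty$ in sectors about the negative and positive real axes, respectively,
\begin{equation}
h(b)\sim\frac2{3\pi b^2}\qquad\text{and}\qquad h(b)\sim2b.
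\label{eq:h}
\end{equation}
Hence $h$ is convex and positive on $\mathbb{R}$. Also $\re h(b)\ge\frac12h(b_0)$ whenever $b_0\in\mathbb{R}$ and $|b-b_0|/(1+|b_0|)$ is small enough. This follows from \eqref{eq:h} for large $|b_0|$ and from continuity for bounded $b_0$.

Take $b=\beta/s$ and $b_0=\rho\cos\theta_0/s$. Then $1+|b_0|\asymp LX/s$, and $|b-b_0|\le C\varepsilon(1+|b_0|)$ in the lens. Fix $\varepsilon$ small. Since $N/X^2\le CLX$, Lemma~\ref{l:phase} shows that for small $\delta$,
\[
\re\mathcal{F}\ge cN/X^2\quad\text{if $\cos\theta_0\le0$},\qquad\re\mathcal{F}\ge cLX\quad\text{if $\cos\theta_0\ge0$}.
\]
Now $\partial_{\theta_1}\log|\omega|=-\re\mathcal{F}$. So on passing from the unit circle to $\Sigma^0$, $\log|\omega|$ decreases by at least $c\varepsilon N/X$ in the first case and $c\varepsilon LX^2$ in the second. On passing to $\Sigma^\infty$ it increases by at least the same amounts.

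On the unit circle, $\partial_\theta\log|\omega|=-\im\mathcal{F}=O(\delta N/X^2)$. Integrating from $\theta=\pi$, we find that $\log|\omega/\omega(-1)|$ is $O(\delta N/X)$ in the first case. In the second case it is $O(\delta NL/s)=O(\delta LX^2)$. These errors are absorbed when $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
For $\rho\le c_1L$ we use Lemma~\ref{l:axis} and $N\le Cn$. Choose $c_0<c_1$ so small that Lemma~\ref{l:decay} applies on the rest of $\Omega(c_0)$. Since $N/X\le CLX^2$, the first bound in \eqref{eq:decay} holds on the whole of each contour. Let $X$ and $X'$ be the values of $X$ at $\lambda\in\Sigma^0$ and $\mu\in\Sigma^\infty$. Then $|\mu-\lambda|\ge|\mu|-|\lambda|\ge c(X+X')$. So for $N\ge1$,
\begin{equation}
\Big|\frac{\omega(\lambda)}{\omega(\mu)}\Big|^{1/2}\frac1{|\mu-\lambda|}\le\frac{C\ee^{-cN/X-cN/X'}}{X+X'}\le C\ee^{-cN}.
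\label{eq:kernel-bound}
\end{equation}
The contours have bounded length, so $\mathcal{I}\le C\ee^{-cN}$. Since $N\ge c_0^{-3/2}$, this bound is at most $\frac12$ after a further decrease of $c_0$.
\end{proof}

\section{Convergence to the Magnetic Disc}
\label{sec:disc}
Proposition~\ref{prop:small} gives control only near the disc and the axis. We now extend this control to all of $\mathbb{R}^3$ using \eqref{eq:subharmonic}. The following regularity statement is standard.

\begin{lem}
Suppose that $F_A=*\dd_A\Phi$ and $|\Phi|\le C_0k$ on the ball $B(x,2/k)$. Then $\big|\nabla|\Phi|\big|\le|\dd_A\Phi|\le C_1k^2$ on $B(x,1/k)$, where $C_1$ depends only on $C_0$. Furthermore, if $|\Phi|$ is locally uniformly bounded along a sequence of solutions on $\mathbb{R}^3$, then along a subsequence $|\Phi|^2$ converges in $C^\infty_{\mathrm{loc}}$ to a real-analytic function.
\label{l:regularity}
\end{lem}
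\begin{proof}
By scaling we may take $k=1$. Integrating \eqref{eq:subharmonic} against a cutoff function bounds $F_A$ and $\dd_A\Phi$ in $L^2_{\mathrm{loc}}$. Hence the $L^{3/2}$ norm of $F_A$ is small on balls of a fixed small radius. On each such ball, Uhlenbeck's theorem \cite{Uhlenbeck82} provides a gauge in which $\dd^*A=0$ and $(A,\Phi)$ is bounded in $W^{1,2}$. In this gauge the equation is a first-order elliptic system with constant coefficients and a quadratic nonlinearity. Bootstrapping bounds all derivatives in the interior. Any limit solves the same system and is therefore real-analytic \cite{Morrey58}.
\end{proof}

We also record two consequences of \eqref{eq:U}. Since $R_++R$ is Lipschitz and $R_++R-2L\ge R-d$,
\begin{equation}
|U(x)-U(x')|\le C\sqrt{|x-x'|/L},\qquad U\ge c\min\big\{1,\sqrt{(R-d)/L}\big\}.
\label{eq:U-bounds}
\end{equation}
In particular $U$ changes by $O(\ell^{-1})$ over distances $O(\ell)$, because $L\asymp\ell^3$.

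\subsection{The upper bound and the interior of the disc}
Let $\Omega:=\Omega(c_0/2)$. If $x\in\Omega$, then $B(x,\ell/2)\subset\Omega(c_0)$. Let $\chi_r$ be a smooth radial probability density supported in $B(x,r)$, obtained by rescaling a fixed one. Theorem~\ref{thm:RH}, Proposition~\ref{prop:small}, and integration by parts give
\begin{equation}
\Big|\int(|\Phi_n|^2-m^2)\chi_r\Big|=\Big|\int\log\tau\,\Delta\chi_r\Big|\le Cr^{-2}\ee^{-cN},\qquad x\in\Omega,\quad r\le\ell/2,
\label{eq:weak}
\end{equation}
where $N$ is evaluated at $x$.

Let $\widetilde{\mathcal{D}}:=\mathcal{D}\cap\Omega$, a closed disc of radius $\widetilde L:=L-2\ell/c_0$. Its potential is $\widetilde U(x):=U(xL/\widetilde L)$, and $|\widetilde U-U|\le C/\ell$ on $\mathbb{R}^3$. For $x\in\widetilde{\mathcal{D}}$, Lemma~\ref{l:m} and \eqref{eq:U-bounds} give $|m|\le C/\ell$ on $B(x,\ell/2)$. Since $|\Phi_n|^2$ is subharmonic, \eqref{eq:weak} with $r=\ell/2$ shows that $|\Phi_n(x)|\le C/\ell$. The function $|\Phi_n|-\widetilde U$ is subharmonic off $\widetilde{\mathcal{D}}$ and vanishes at infinity. The maximum principle therefore yields
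\begin{equation}
|\Phi_n|\le U+C/\ell\quad\text{on $\mathbb{R}^3$.}
\label{eq:upper}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:interior}]
Let $x\in\Omega$ and $k:=\sqrt{d/L}\asymp N^{1/3}/\ell$. Then $2/k\le\ell/2$, because $c_0<\frac1{10}$. At $x$ we have either $R\le2d$ or $k\asymp1$, and in both cases $U\le Ck$ on $B(x,2/k)$. By \eqref{eq:upper} and Lemma~\ref{l:m}, $|\Phi_n|$ and $|m|$ are at most $Ck$ on this ball. By Lemma~\ref{l:regularity} and the harmonicity of $m$, the gradient of $|\Phi_n|^2-m^2$ is at most $Ck^3$ on $B(x,1/k)$. Taking $r=\vartheta/k$ in \eqref{eq:weak}, with $0<\vartheta\le1$, gives
\[
\big||\Phi_n(x)|^2-m(x)^2\big|\le Ck^2(\vartheta+\vartheta^{-2}\ee^{-cN}).
\]
Now choose $\vartheta=\ee^{-cN/3}$. The last assertion of the theorem follows because $m=0$ for $z=0$.
\end{proof}

\subsection{The lower bound}
The idea is that the disc $\widetilde{\mathcal{D}}$ already accounts for almost all of the charge $n$. What remains is too small to depress $|\Phi_n|$ along a whole circle.

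\begin{proof}[Proof of Theorem~\ref{thm:disc}]
On $\Omega$ the assertion follows from Theorem~\ref{thm:interior} and Lemma~\ref{l:m}. In view of \eqref{eq:upper}, it remains to show that $U-|\Phi_n|\le C/\ell$ outside $\Omega$.

\emph{Step 1: the remaining charge.} Let $\eta\ge0$ be the function that is harmonic off $\widetilde{\mathcal{D}}$, equals $|\Phi_n|$ on $\widetilde{\mathcal{D}}$, and vanishes at infinity. Then
\[
V:=\widetilde U+\eta-|\Phi_n|
\]
is superharmonic off $\widetilde{\mathcal{D}}$ and vanishes on $\widetilde{\mathcal{D}}$ and at infinity. So $V\ge0$. The equilibrium measure $\nu$ of $\widetilde{\mathcal{D}}$ has area density $\pi^{-2}(\widetilde L^2-\rho^2)^{-1/2}$ and mass $2\widetilde L/\pi$. As $x\to\infty$, we have $|x|(1-\widetilde U)\to2\widetilde L/\pi$ and $|x|\eta\to\int|\Phi_n|\,\dd\nu$. By \eqref{eq:Bogomolny} and Theorem~\ref{thm:interior},
\begin{equation}
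Q:=\lim_{x\to\infty}|x|V(x)=\frac2\pi(L-\widetilde L)+\int|\Phi_n|\,\dd\nu\le C\ell+\frac C\ell\sqrt{L\ell}\le C\ell.
\label{eq:Q}
\end{equation}

\emph{Step 2: a solid torus.} Fix $x\notin\Omega$, so that $\rho\ge c_0L/2$. Write
\[
U(x)=M/\ell,\qquad U(x)-|\Phi_n(x)|=T/\ell,
\]
so that $M\ge T$. We assume that $T$ exceeds a large absolute constant and derive a contradiction. By \eqref{eq:U-bounds}, $R\ge c\ell M^2$, so in particular $R\ge4\ell/c_0$. Since $x\notin\Omega$, either $d<2\ell/c_0$ or $|z|>c_0d/2$. In both cases $R-d\ge cR$. Therefore \eqref{eq:U-bounds} gives
\begin{equation}
M\asymp\ell\quad\text{if $R\ge L/10$},\qquad R\asymp\ell M^2\quad\text{if $R\le L/10$.}
\label{eq:cases}
\end{equation}
By \eqref{eq:upper}, $|\Phi_n|\le CM/\ell$ on $B(x,2\ell/M)$. Lemma~\ref{l:regularity} then shows that $|\Phi_n|$ varies by at most $C/\ell$ on the ball of radius $r_0:=\ell/M^2$ about $x$. So does $U$. Let $E$ be the solid torus swept out by rotating the closure of this ball about the axis. By axial symmetry,
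\[
V\ge\widetilde U-|\Phi_n|\ge\frac T{2\ell}\quad\text{and}\quad\widetilde U\ge\frac M{2\ell}\quad\text{on $E$.}
\]

Let $u_E$ be the function that is harmonic off $E\cup\widetilde{\mathcal{D}}$, equals $1$ on $E$, and vanishes on $\widetilde{\mathcal{D}}$ and at infinity. It is the Green potential in $\mathbb{R}^3\setminus\widetilde{\mathcal{D}}$ of a positive measure $\nu_E$ on $E$, whose mass is $\capa E:=\frac1{4\pi}\int|\nabla u_E|^2$; see \cite{Landkof72}. The Green function with pole $x''$ is asymptotic to $\widetilde U(x'')/|x'|$ as $x'\to\infty$. The minimum principle gives $V\ge Tu_E/(2\ell)$, and hence
\begin{equation}
Q\ge\frac T{2\ell}\int\widetilde U\,\dd\nu_E\ge\frac{TM}{4\ell^2}\capa E.
\label{eq:Q-lower}
\end{equation}

\emph{Step 3: the capacity.} We claim that $\capa E\ge cL/\log M$.

Suppose first that $R\ge L/10$. The uniform measure of mass $\rho$ on $E$ has Newtonian potential $O(\log(\rho/r_0))$. Since $\capa E$ is at least the Newtonian capacity of $E$, we get $\capa E\ge c\rho/\log(\rho/r_0)\ge cL/\log n$. The claim follows from \eqref{eq:cases}.

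Suppose next that $R\le L/10$. In the $(\rho,z)$-plane, let $\mathcal{E}$ be the planar Dirichlet integral of $u_E$ over the disc of radius $3R$ about $x$. This disc lies in $\rho\ge L/2$, so $\capa E\ge cL\mathcal{E}$. Let $\overline u(r)$ be the mean of $u_E$ over the circle of radius $r$ about $x$. Since $\overline u(r_0)=1$, the Cauchy-Schwarz inequality gives
\[
(1-\overline u(r))^2\le C\mathcal{E}\log(3R/r_0),\qquad r_0\le r\le3R.
\]
Every circle with $2R\le r\le3R$ meets $\widetilde{\mathcal{D}}$, where $u_E=0$. On such a circle $\overline u(r)^2\le2\pi r\oint|\nabla u_E|^2$, and averaging over $r$ shows that $\overline u(r)^2\le C\mathcal{E}$ for one of them. Hence $\mathcal{E}\ge c/\log(3R/r_0)$. By \eqref{eq:cases}, $R/r_0\asymp M^4$, and the claim follows.

Combining the claim with \eqref{eq:Q} and \eqref{eq:Q-lower} gives $TM\le C\log M$. This is impossible when $T$ is large, since $M\ge T$.
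\end{proof}

\section{The Painlev\'e-III Limit at the Rim}
\label{sec:rim}
\subsection{A Fredholm determinant for $\psi$}
For $t>0$ let $\mathcal{K}_t$ be the operator on $L^2(0,\infty)$ with kernel
\[
\mathcal{K}_t(x,x'):=\frac{\ee^{-t(x+1/x)/4}\,\ee^{-t(x'+1/x')/4}}{2\pi(x+x')}.
\]
It is of trace class. Its norm is at most $\frac12$, because the kernel $(x+x')^{-1}$ has norm $\pi$. So the determinants $\tau_\pm(t):=\det(I\pm\mathcal{K}_t)$ are positive and real-analytic for $t>0$. The next lemma is known \cite{McCoyTW77,TracyW96}; we include a proof to fix the normalization.

\begin{lem}
The solution of \eqref{eq:PIII} is $\psi=\log(\tau_+/\tau_-)$, and
\[
(\partial_t^2+t^{-1}\partial_t)\log(\tau_+\tau_-)=-\sinh^2\psi.
\]
\label{l:MTW}
\end{lem}
\begin{proof}
Let $e(x):=(2\pi)^{-1/2}\ee^{-(ax+b/x)/4}$ and $\tilde e(x):=e(x)/x$, and let $\mathcal{K}$ have kernel $e(x)e(x')/(x+x')$. By scaling, $\det(I\pm\mathcal{K})=\tau_\pm(t)$ with $t=\sqrt{ab}$. On functions of $t$ we have $4\partial_a\partial_b=\partial_t^2+t^{-1}\partial_t$. Also
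\[
\partial_a\mathcal{K}=-\tfrac14e\otimes e,\qquad\partial_b\mathcal{K}=-\tfrac14\tilde e\otimes\tilde e.
\]
With $\alpha:=\langle\tilde e,(I+\mathcal{K})^{-1}e\rangle$, this gives $4\partial_a\partial_b\log\tau_+=\frac12\alpha-\frac14\alpha^2$. The kernel $\mathcal{K}(x,x')x'/x$ has the same Fredholm determinants as $\mathcal{K}$, and it equals $\tilde e\otimes e-\mathcal{K}$. Hence $\tau_-=(1-\alpha)\tau_+$. The same argument applies to $-\mathcal{K}$, so
\[
(\partial_t^2+t^{-1}\partial_t)\log\tau_\pm=\tfrac14\big(1-\tau_\mp^2/\tau_\pm^2\big).
\]
Take the difference and the sum of these equations, and note that $2\tr\mathcal{K}_t=K_0(t)/\pi$.
\end{proof}

\subsection{The limit of the Riemann-Hilbert determinant}
Let $\varepsilon$ be as in Lemma~\ref{l:decay}. Let $W$ be the nonempty open set of $w$ such that
\[
-\re w>1/c_0,\qquad|\im w|<c_0|\re w|,\qquad\tfrac32|\arg(-w)|<\arctan\varepsilon.
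\]

\begin{lem}
For each $w\in W$, $\log\tau\to\log(\tau_+\tau_-)(\frac23|w|^{3/2})$ as $n\to\infty$. Moreover $|\log\tau|\le1$.
\label{l:limit}
\end{lem}
\begin{proof}
The bound follows from \eqref{eq:logtau} and Proposition~\ref{prop:small}. Put
\[
\xi:=\frac13\Big(\frac{d+\ii z}\ell\Big)^{3/2}=\frac13(-\overline w)^{3/2},\qquad t:=2|\xi|=\frac23|w|^{3/2}.
\]
Consider $\theta$ in the part of the lens where $\cos\theta_0$ is negative and bounded away from zero. There $|\beta|/s\to\infty$. Using $s^2\sim2Ld$, $\ell^3=\pi^2L/8$, and \eqref{eq:h}, we find uniformly that
\[
s\,h(\beta/s)\to\frac{2(d/\ell)^{3/2}}{3\cos^2\theta},\qquad\frac1\pi q_\pm(L\pm\ii z')\sim\frac{(d\pm\ii z')^{1/2}}{2\ell^{3/2}(1\mp\sin\theta)}.
\]
So \eqref{eq:phase} gives
\[
\mathcal{F}(\theta)\to\frac{\xi}{1-\sin\theta}+\frac{\overline\xi}{1+\sin\theta}.
\]
Introduce $u:=-\tan(\frac12\theta+\frac14\pi)$. This is a M\"obius function of $\lambda$ that takes the unit disc to the lower half-plane and the left half of the unit circle to $u>0$. It satisfies $u'=-(1-\sin\theta)^{-1}$ and $(1/u)'=(1+\sin\theta)^{-1}$. Integrating from $\theta=\pi$, we see that $\omega/\omega(-1)$ converges to a nonzero constant multiple of
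\[
\omega_\infty(u):=\exp(-\ii\xi u+\ii\overline\xi/u).
\]

Parametrize both contours in \eqref{eq:traces} by $\theta_0$. By \eqref{eq:kernel-bound} the integrand is bounded uniformly in $n$. By \eqref{eq:decay} it tends to zero as soon as one of the variables has $\cos\theta_0>0$. Bounded convergence therefore applies. The product of the differentials and denominators in \eqref{eq:traces} is invariant under M\"obius transformations. So the limit of $\tr\mathsf{K}^p$ is the same integral in the variable $u$, with $\omega_\infty$ in place of $\omega$. The new contours are the images of $\theta_0\pm\ii\varepsilon|\cos\theta_0|$ for $\frac12\pi<\theta_0<\frac32\pi$. They run from $\infty$ to $0$ in the lower and upper half-planes, respectively, and at both ends $\arg u\to\mp\arctan\varepsilon$.

Since $|\arg\xi|<\arctan\varepsilon$, Cauchy's theorem lets us move these contours to the rays $u=\mp\ii\ee^{-\ii\arg\xi}x$, $x>0$. On them $\omega_\infty^{\pm1}=\ee^{-t(x+1/x)/2}$. Each factor
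\[
\frac{\dd\mu_i\,\dd\lambda_i}{(2\pi\ii)^2(\mu_i-\lambda_i)(\mu_i-\lambda_{i+1})}\quad\text{becomes}\quad\frac{\dd x_i'\,\dd x_i}{4\pi^2(x_i'+x_i)(x_i'+x_{i+1})}.
\]
Thus $\tr\mathsf{K}^p\to\tr\mathcal{K}_t^{2p}$. Since $|\tr\mathsf{K}^p|\le2^{-p}$, we may pass to the limit in \eqref{eq:logtau}. This gives $\log\tau\to\log\det(I-\mathcal{K}_t^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rim}]
Magnify $\mathbb{R}^3$ about the point $x_*=(L,0,0)$ of the rim by writing $x=x_*+\ell x'$, and multiply the components of $A_n$ and $\Phi_n$ by $\ell$. The Bogomolny equation is preserved. By \eqref{eq:upper} and \eqref{eq:U-bounds},
\[
\ell|\Phi_n|\le C(1+|x'|^{1/2}).
\]
By Lemma~\ref{l:regularity}, every subsequence has a further subsequence along which $\ell^2|\Phi_n|^2$ converges in $C^\infty_{\mathrm{loc}}$ to a real-analytic function. Let $\mathcal{P}(w)$ be the restriction of such a limit to the meridian plane through $x_*$. It suffices to show that $\mathcal{P}$ is the right-hand side of \eqref{eq:rim}.

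On $W$ we use Theorem~\ref{thm:RH}. Lemma~\ref{l:m} and \eqref{eq:U-rim} give $\ell^2m^2\to\frac12(\re w+|w|)$. On axially symmetric functions,
\[
\ell^2\Delta=\Delta_w+\ell\rho^{-1}\partial_{\re w},
\]
and $\ell/\rho\to0$. So by Lemma~\ref{l:limit}, $\ell^2\Delta\log\tau\to\Delta_w\log(\tau_+\tau_-)$ in the sense of distributions on $W$. On functions of $t=\frac23|w|^{3/2}$ we have $\Delta_w=|w|(\partial_t^2+t^{-1}\partial_t)$. Lemma~\ref{l:MTW} then shows that on $W$,
\[
\mathcal{P}(w)=\tfrac12(\re w+|w|)+|w|\sinh^2\psi=\tfrac12(\re w+|w|\cosh2\psi).
\]
Both sides are real-analytic on the connected set $\mathbb{C}\setminus\{0\}$, so they agree there. The value at $w=0$ follows by continuity.
\end{proof}

\end{document}
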